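\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Bayesian Community Detection at the Oracle Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the posterior mode of the class labels in the stochastic block model with a fixed, known number of classes, under Dirichlet and beta priors. We compare it with an oracle that knows all parameters. If the oracle recovers the classes exactly from $(1-\eps)n$ nodes, then the posterior mode does so from $n$ nodes. This holds for arbitrary edge probabilities, and for classes as small as a power of $\log n$. For fixed class proportions no extra nodes are needed: the posterior mode is strongly consistent if and only if the oracle is, provided the edge probabilities are at distance at least $n^{-2}$ from 0 and 1. If this distance is of larger order, it also has the optimal probability of exact recovery. The order $n^{-2}$ cannot be lowered, for any estimator.
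\end{abstract}

\section{Introduction}
In the stochastic block model (SBM) of \citet{Holland}, every node of a network belongs to one of $K$ hidden classes, and the classes determine the edge probabilities. A standard Bayesian estimator of the classes is the posterior mode under the conjugate priors of \citet{Nowicki}. \citet{vdPvdV} related this estimator to the likelihood modularity of \citet{Bickel}, and proved that it is strongly consistent if the expected degree is of larger order than $(\log n)^2$. They assume that the class proportions are fixed, and that the matrix of edge probabilities is a multiple of a fixed positive matrix.

The limits of exact recovery in that setting have since been determined. For two symmetric classes this was done by \citet{ABH} and by \citet{MNS}, who give a necessary and sufficient condition. For $K$ classes and edge probabilities $(\log n/n)S$, \citet{ASa} showed that exact recovery is possible if and only if a Chernoff--Hellinger divergence $D_+$ is at least 1. This limit is attained without knowledge of the parameters by the algorithm of \citet{ASb}, and to first order by variational EM \citep{Liu}. For a single class of sublinear size, with known parameters, the limits were found by \citet{HWX}.

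Less is known for estimators that maximize a modularity. The closest work is that of \citet{CL}, who maximize over labellings with classes of linear size. They prove strong consistency of the likelihood modularity if $D_+>1$, and of a variant of the Bayesian estimator if $D_+\ge 1+K^2$. They leave the correct constant for the latter open, as well as the case $D_+=1$. Posterior consistency in more structured block models is studied by \citet{Geng}, \citet{Jiang} and \citet{Kleijn}, and \citet{PR} compute thresholds at which the posterior mode loses weak or small communities.

In this paper we ask whether the Bayesian estimator is strongly consistent \emph{whenever any estimator is}, including estimators that know the parameters. We show that in this literal form the statement is false, and that it is false for every estimator. We also show that it becomes true after either of two small modifications. The first is to give the Bayesian estimator an arbitrarily small fraction of extra nodes. Then no condition on the edge probabilities is needed, and the classes may be of polylogarithmic size. The second, for fixed class proportions, is to keep the edge probabilities at distance $n^{-2}$ from 0 and 1. Then the two estimators have exactly the same range of strong consistency. Neither result uses a formula for the threshold.

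Section~\ref{sec:sbm} sets up the model. Section~\ref{sec:bayes} defines the estimator and contains the results, which are applied to two regimes in Section~\ref{sec:app}. Open problems are listed in Section~\ref{sec:disc}. The proofs are in the Appendix.

\section{The Stochastic Block Model}\label{sec:sbm}
Fix $K\ge2$. The parameter $\theta=(\pi,P)$ consists of a probability vector $\pi$ on $\{1,\dots,K\}$ and a symmetric matrix $P\in[0,1]^{K\times K}$. Both may depend on $n$. The labels $Z_1,\dots,Z_n$ are i.i.d.\ with law $\pi$. Given $Z$, the edge indicators $A_{ij}=A_{ji}$, for $i<j$, are independent Bernoulli variables with means $P_{Z_iZ_j}$. With $f_p(x)=p^x(1-p)^{1-x}$, the likelihoods of a labelling $e\in\{1,\dots,K\}^n$ are
\[
p_P(A\mid e)=\prod_{i<j}f_{P_{e_ie_j}}(A_{ij}),\qquad p_\theta(A,e)=p_P(A\mid e)\prod_i\pi_{e_i}.
\]
We write $n_a(e)$ for the number of nodes with label $a$, and $n_{ab}(e)$ and $O_{ab}(e)$ for the numbers of pairs and of edges with labels $\{a,b\}$. The smallest expected class size is $s=n\min_a\pi_a$.

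For $p,q\in[0,1]$ and $0<t<1$, let
\[
H^2(p,q)=\sum_{x=0,1}\Bigl(\sqrt{f_p(x)}-\sqrt{f_q(x)}\Bigr)^2,\qquad D_t(p,q)=1-\sum_{x=0,1}f_p(x)^{1-t}f_q(x)^t.
\]
The function $t\mapsto D_t$ is concave and nonnegative, and $D_{1/2}=H^2/2$. Hence
\begin{equation}\label{eq:DH}
\min(t,1-t)\,H^2(p,q)\le D_t(p,q)\le H^2(p,q).
\end{equation}
The separation of the classes is measured by
\[
I_{ab}=\sup_{0<t<1}\ n\sum_h\pi_hD_t(P_{ah},P_{bh}),\qquad I_n=\min_{a\ne b}I_{ab}.
\]

\section{Bayesian Approach to Community Detection}\label{sec:bayes}

\subsection{The prior}
Fix $\alpha,\beta_1,\beta_2>0$. Under the prior $\Pi$, the vector $\pi$ is ${\rm Dir}(\alpha,\dots,\alpha)$, the $P_{ab}$ with $a\le b$ are ${\rm Beta}(\beta_1,\beta_2)$, and all of these are independent. The prior does not depend on $n$. We write $p(A,e)=\int p_\theta(A,e)\,d\Pi(\theta)$, and similarly $p(e)$, $p(A\mid e)$ and $p(e\mid A)$.

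\subsection{The Bayesian modularity}
By conjugacy, and with $B$ the beta function,
\begin{equation}\label{eq:mod}
p(A,e)\propto\prod_{a\le b}B\bigl(O_{ab}(e)+\beta_1,\,n_{ab}(e)-O_{ab}(e)+\beta_2\bigr)\prod_a\Gamma\bigl(n_a(e)+\alpha\bigr).
\end{equation}
The logarithm of the right side, divided by $n^2$, is the \emph{Bayesian modularity} of \citet{vdPvdV}. The MAP classifier $\widehat e$ is a maximizer of \eqref{eq:mod} over all $K^n$ labellings.

\subsection{Consistency and the oracle}
Let $|e-z|$ be the number of nodes at which $e$ and $z$ differ. Let $d(e,z)=\min_\sigma|\sigma e-z|$, with the minimum over the permutations of the labels, and write $e\sim z$ if $d(e,z)=0$. A classifier $\widetilde e=\widetilde e(A)$ is \emph{weakly consistent} if $d(\widetilde e,Z)/n\to0$ in probability, and \emph{strongly consistent} if $\PP_\theta(\widetilde e\sim Z)\to1$. We call the \emph{posterior} strongly consistent if $\sum_{e\sim Z}p(e\mid A)\to1$ in probability. This implies strong consistency of $\widehat e$.

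Our benchmark is the optimal probability of exact recovery in a network of $N$ nodes,
\[
\opt_N(\theta)=\max_{\widetilde e}\PP_\theta(\widetilde e\sim Z).
\]
The maximizing classifier may depend on $\theta$, and we call it the \emph{oracle}.

\subsection{Consistency results and assumptions}
The first theorem allows any edge probabilities and almost any class proportions.

\begin{thm}[strong consistency]\label{thm:general}
For every $0<\eps<1$ there is a constant $C_0$, depending only on $\eps$, $K$ and the prior, with the following property. For every sequence $\theta=(\pi,P)$ with $s\ge(\log n)^{C_0}$ and
\[
\opt_{\lfloor(1-\eps)n\rfloor}(\theta)\to1,
\]
the posterior and the MAP classifier based on $n$ nodes are strongly consistent.
\end{thm}

For fixed class proportions the extra nodes can be dispensed with. Let $P^\circ$ be the matrix obtained by truncating the entries of $P$ to the interval $[n^{-2},1-n^{-2}]$.

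\begin{thm}[exact optimality]\label{thm:exact}
Let $\pi>0$ be fixed and let $P$ be an arbitrary sequence.
\begin{enumerate}[label=(\roman*)]
\item The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\opt_n(\pi,P^\circ)\to1$;
\item $\widehat e$ is strongly consistent under $(\pi,P')$, for every sequence $P'$ such that\\ $\max_{a,b}H(P_{ab},P'_{ab})=O(1/n)$;
\item the posterior is strongly consistent under $(\pi,P')$, for every such sequence.
\end{enumerate}
In particular, if $P=P^\circ$, then $\widehat e$ is strongly consistent if and only if the oracle is.
\item If $n^2\min_{a,b}P_{ab}(1-P_{ab})\to\infty$, then $\PP_\theta(\widehat e\sim Z)=\opt_n(\theta)+o(1)$.
\end{enumerate}
\end{thm}

Passing from $P$ to $P^\circ$ changes a bounded expected number of edges in the entire network. The next theorem shows that this change cannot be avoided, whatever the estimator.

\begin{thm}[limit of adaptation]\label{thm:imp}
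Let $K=2$, $\pi=(\frac12,\frac12)$ and $0\le\eps_n\to0$. For every sequence of classifiers $\widetilde e$ there is a sequence $P$, with entries in $[\eps_nn^{-2},\frac12]$, such that $\opt_n(\pi,P)\to1$ while $\widetilde e$ is not strongly consistent.
\end{thm}

Thus $\eps$ cannot be taken zero in Theorem~\ref{thm:general}, and $n^{-2}$ cannot be replaced by a smaller order in Theorem~\ref{thm:exact}(i). The obstruction is a node of degree one. It may be an unusually poorly connected member of an active class, or the only connected member of an inactive class. The oracle knows which is more likely, but the data do not tell. This phenomenon does not affect the first-order threshold.

\begin{cor}\label{cor}
Let $\pi>0$ be fixed and let $P$ be an arbitrary sequence. If $\liminf I_n/\log n>1$, then the posterior and $\widehat e$ are strongly consistent. If $\limsup I_n/\log n<1$, then $\opt_n(\theta)\to0$. If $I_n\to\infty$, then $\widehat e$ is weakly consistent.
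\end{cor}

The proofs do not pass through the likelihood modularity. That of Theorem~\ref{thm:general} follows the scheme of tests and prior mass of \citet{GGV}. Its main step turns the oracle, used as a black box, into a rule that accepts the true labelling under $\theta$, and rarely accepts a wrong one under \emph{any} parameter. The rule classifies held-out nodes, as in \citet{LeiZhu} and \citet{HWX}, and demands that several such classifications agree. Its analysis uses the coordinate replacement argument familiar from the inequality of \citet{ES}, and the inequality of \citet{Finner}. The proof of Theorem~\ref{thm:exact} uses truncated likelihood ratios \citep{Huber}, the tilting argument of \citet{SGB}, and a spanning tree bound of the kind used in cluster expansions.

\section{Application}\label{sec:app}

\subsection{Logarithmic degrees}
Let $\pi>0$ be fixed and $P=\rho_nS$, for a fixed matrix $S$ with distinct rows. By \eqref{eq:DH}, $I_n$ is at least a constant times $n\rho_n$. So Corollary~\ref{cor} contains both parts of the main theorem of \citet{vdPvdV}, and allows zeros in $S$. If $\rho_n\to0$, then $I_n=(1+o(1))\,n\rho_nD_+$, where
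\[
D_+=\min_{a\ne b}\ \sup_{0<t<1}\ \sum_h\pi_h\bigl((1-t)S_{ah}+tS_{bh}-S_{ah}^{1-t}S_{bh}^t\bigr).
\]
For $\rho_n=\log n/n$ and $S>0$, \citet{ASa} prove that $\opt_n(\theta)\to1$ if and only if $D_+\ge1$. By Theorem~\ref{thm:exact}, $\widehat e$ is then strongly consistent if and only if $D_+\ge1$, the boundary case included. Theorem~\ref{thm:exact} applies equally inside the critical window, and to matrices whose entries have different orders of magnitude or whose rows approach each other.

\subsection{Small classes}
For small classes it is not enough that each node can be classified given the labels of the others, since the class as a whole must also be located \citep{HWX}. Theorem~\ref{thm:general} shows that the Bayesian estimator meets all such requirements at once, for any $K$, without being told the sizes of the classes.

Some power of $\log n$ is needed in that theorem. Take $K=3$, let $P$ be the identity matrix, and let $\pi_1=\pi_2=s/n$ with $s\to\infty$ and $s^2=o(\log n)$. The classes are the connected components of the graph, so the oracle succeeds. However, merging the two small classes replaces two factors of order $(sn)^{-\beta_1}$ in \eqref{eq:mod} by one, while the other factors together decrease by at most a factor $\exp(O(s^2))$. So $\PP_\theta(\widehat e\sim Z)\to0$. This is an extreme case of the resolution limit discussed by \citet{PR}.

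\section{Discussion}\label{sec:disc}
For fixed class proportions, Theorems~\ref{thm:exact} and~\ref{thm:imp} determine how far the Bayesian estimator, or any other, can keep up with the oracle. For vanishing proportions our result is sharp only to first order in the number of nodes. We do not know whether an analogue of Theorem~\ref{thm:exact} holds there, and we have not determined the smallest exponent $C_0$. The number of classes is fixed and known throughout. Finally, the results concern the exact posterior and its global mode, and say nothing about the cost of computing them.

\appendix
\section{Proofs}
We first fix notation. Each of the following subsections then gives the proof of one theorem, followed by the lemmas that it uses.

The positive constants $c,C$ may change from line to line and do not depend on $n$ or $P$. Inequalities are asserted for large $n$, and ``whp'' means with probability tending to one. Put
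\[
\cB(e)=\frac{p(A,e)}{p(A,Z)},\qquad \cL(e)=\frac{p_\theta(A,e)}{p_\theta(A,Z)},\qquad \Xi=\sum_{e:\,|e-Z|<\min_an_a(Z)}\cL(e).
\]
The function $\cB$ is invariant under permutations of the labels. The posterior is strongly consistent if $\sum_{e\not\sim Z}\cB(e)\to0$ in probability. We often bound a sum by $\sum x_i\le(\sum\sqrt{x_i})^2$.

For $\nu\in\mathbb N^K$, let $F_a$ be the law of the edges from a node of class $a$ to a set containing $\nu_h$ nodes of class $h$, for each $h$. Define
\[
\err(\nu)=\sum_{a\ne b}\sum_x\min\bigl(\pi_aF_a(x),\pi_bF_b(x)\bigr).
\]
Each term of the outer sum is nonincreasing in $\nu$. The rule that maximizes $\pi_aF_a(x)$ over $a$ misclassifies a node with probability at most $\err(\nu)$.

We use the following inequality of \citet{Finner}. Let $Y_1,\dots,Y_J$ be nonnegative functions of a family of independent variables, each of which is an argument of at most $r$ of the functions. Then
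\begin{equation}\label{eq:finner}
\E\prod_jY_j\le\prod_j\bigl(\E Y_j^r\bigr)^{1/r}.
\end{equation}

\subsection{Arbitrary class proportions}
In this subsection constants depend only on $\eps$, $K$ and the prior, and we take $C_0\ge5$. Let
\[
\|\theta'-\theta\|^2=n\sum_a\bigl(\sqrt{\pi_a'}-\sqrt{\pi_a}\bigr)^2+n^2\sum_{a\le b}\pi_a\pi_bH^2(P_{ab},P'_{ab}),\qquad N_M=\{\theta':\|\theta'-\theta\|\le M\}.
\]
Put $n_0=\lfloor(1-\eps)n\rfloor$ and $L=\lceil6/\eps\rceil$. Split the nodes into sets $V_1,\dots,V_L$ whose sizes differ by at most one.

Under the assumptions of Theorem~\ref{thm:general} there is, for each $l$, a strongly consistent classifier $\widetilde e_l$ of $V_l^c$ that uses only the edges inside $V_l^c$. Indeed, cover $V_l^c$ by boundedly many sets of $n_0$ nodes with $\lfloor n_0/2\rfloor$ nodes in common, and apply the oracle to each. Whp all outputs are correct and every class meets the common part, so that the partitions can be joined.

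For $i\in V_l$, $k\ne l$ and a labelling $z$, let $\phi_k(i,z)$ be the smallest label $a$ that maximizes
\[
\pi_a\prod_{j\notin V_l\cup V_k}f_{P_{az_j}}(A_{ij}).
\]
We say that $z$ is \emph{accepted} if, for every $l$:
\begin{enumerate}[label=(C\arabic*),nosep]
\item the restriction of $z$ to $V_l^c$ equals $\widetilde e_l$ up to a permutation of the labels;
\item $\phi_k(i,z)=z_i$ for all $i\in V_l$ and all $k\ne l$;
\item $z$ uses every label at least $s/(2L)$ times in $V_l$.
\end{enumerate}
Acceptance depends only on $A$, $z$ and the true parameter $\theta$. By (C1) and (C2) for $l=1$, at most $K!$ labellings are accepted.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $j=\lceil\log n\rceil$, $r=KL(j-1)$ and $M=(\log n)^2$. By invariance of the prior,
\[
\sum_{e\not\sim Z}\cB(e)\le\frac{p_\theta(A,Z)}{p(A,Z)}\bigl(T_1+K!\,T_2+K!\,T_3\bigr),
\]
where
\[
T_1=\sum_{e:\,d(e,Z)>r}\frac{p(A,e)}{p_\theta(A,Z)},\qquad T_2=\sum_{e:\,0<|e-Z|\le r}\int_{N_M}\frac{p_{\theta'}(A,e)}{p_\theta(A,Z)}\,d\Pi(\theta'),
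\]
and $T_3$ is defined as $T_2$ with $N_M^c$ in place of $N_M$. By Lemma~\ref{lem:prior}, the first factor is at most $n^C$, and whp at most $(\log n)^C/\Pi(N_M)$.

Let $G$ be the event that $Z$ is accepted. It holds whp by Lemma~\ref{lem:cert}(i). In the expectation of $\1_GT_1$ the density $p_\theta$ cancels, so Lemma~\ref{lem:cert}(ii) gives
\[
\E_\theta\1_GT_1\le\int\sum_{A,e}p_{\theta'}(A,e)\,\#\{z\text{ accepted}:d(e,z)>r\}\,d\Pi(\theta')\le Cs^{-cj}.
\]
This is smaller than every power of $1/n$. Next, if $z$ is accepted and $0<|e-z|\le r$, then $d(e,z)>0$ by (C3). The same computation, with Lemma~\ref{lem:cert}(ii) for $j=1$, gives
\[
\E_\theta\1_GT_2\le C\,\Pi(N_M)\,s^{-c}.
\]
The contribution of $T_2$ therefore tends to zero if $C_0$ is large enough.

It remains to treat $T_3$. By Lemma~\ref{lem:prior}(i), the integral over $N_M^c$ is at most twice the sum of the integrand over the grid points $\theta''\notin N_{M/2}$. A labelling with $|e-Z|\le r$ is specified by a set $U$ of $r$ nodes and the labels on $U$, which gives at most $(Kn)^r$ possibilities. Fix one of them, and let $G'=\{z:n_a(z)\ge n\pi_a/2\text{ for all }a\}$. Then
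\begin{align*}
\E_\theta\1_{G'}(Z)\sqrt{\frac{p_{\theta''}(A,e)}{p_\theta(A,Z)}}
&\le\sum_{z\in G'}\ \prod_{i\notin U}\sqrt{\pi_{z_i}\pi''_{z_i}}\prod_{\substack{i<i'\\ i,i'\notin U}}\Bigl(1-\tfrac12H^2(P_{z_iz_{i'}},P''_{z_iz_{i'}})\Bigr)\\
&\le K^r\exp\bigl(-c\|\theta''-\theta\|^2\bigr).
\end{align*}
Summing gives $\E_\theta\1_{G'}(Z)\sqrt{T_3}\le\exp(C\log^2n-c\log^4n)$. Since $Z\in G'$ whp, the contribution of $T_3$ also tends to zero.
\end{proof}

\begin{lem}\label{lem:cert}
Under the assumptions of Theorem~\ref{thm:general}:
\begin{enumerate}[label=(\roman*),nosep]
\item under $\theta$, the labelling $Z$ is accepted whp;
\item for every labelling $e$, every matrix $P'$ and every integer $1\le j\le\sqrt s$,
\[
\PP_{P'}\bigl(\text{some accepted $z$ has }d(e,z)>KL(j-1)\bigm|e\bigr)\le Cs^{-cj}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i). Conditions (C1) and (C3) hold whp. Let $\nu_h=\lfloor(1-\eps/2)n\pi_h\rfloor$. Whp a network of $n_0$ nodes has at most $\nu_h$ nodes in each class $h$, so $n\,\err(\nu)\to0$ by Lemma~\ref{lem:oracle}. Whp each set $(V_l\cup V_k)^c$ contains at least $\nu_h$ nodes of each class $h$. Hence (C2) fails with probability at most $nL\,\err(\nu)+o(1)\to0$.

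(ii). Fix $l$ and a permutation $\sigma$, condition on the edges inside $V_l^c$, and label $V_l^c$ by $\sigma\widetilde e_l$. For $i\in V_l$ and $k\ne l$, let $X_k=(A_{ii'})_{i'\in V_k}$. These $L-1$ vectors are independent, and $\phi_k$ is a function of all of them except $X_k$. Let $\psi=\psi(X)$ be the common value of the $\phi_k$ if they all agree, and $\psi=*$ otherwise. The values $\psi_i$ for different nodes $i\in V_l$ are independent, and the law of $\psi_i$ depends only on $b=e_i$. Fix $b$ and put $q=\PP(\psi=*)$.

Let $X'$ be an independent copy of $X$, and turn $X$ into $X'$ by replacing one vector $X_k$ at a time. This gives $L$ configurations, each distributed as $X$. Replacing $X_k$ does not change $\phi_k$. So if none of the configurations has $\psi=*$, then they all have the same $\psi$. Thus $\PP(\psi(X)=\psi(X')\ne*)\ge1-Lq$, and there is a label $g(b)$ with $\PP(\psi=g(b))\ge1-Lq$. In particular
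\begin{equation}\label{eq:maj}
\PP\bigl(\phi_k\ne g(b)\bigr)\le Lq\qquad\text{for every }k\ne l.
\end{equation}
Each vector is an argument of $L-2$ of the $L-1$ functions $\phi_k$. With $\gamma=1/(L-2)$, inequality \eqref{eq:finner} gives
\[
\PP\bigl(\psi\notin\{g(b),*\}\bigr)\le\PP\bigl(\phi_k\ne g(b)\text{ for all }k\bigr)\le(Lq)^{1+\gamma}.
\]

Let $N$ be the number of nodes $i\in V_l$ with $e_i=b$, and call $b$ \emph{large} if $N\ge s/(4KL)$. For large $b$, consider the event that none of these $N$ nodes has $\psi_i=*$, and that in addition either $q\ge1/(2L)$ or at least $j$ of them have $\psi_i\ne g(b)$. Since $j\le N/2$, its probability is at most
\[
\exp\Bigl(-\frac N{2L}\Bigr)+\binom Nj\sup_{q\ge0}\,(Lq)^{(1+\gamma)j}\exp\Bigl(-\frac{qN}2\Bigr)\le\exp(-cs)+\bigl(C(j/s)^\gamma\bigr)^j\le s^{-cj}.
\]
There are at most $L\cdot K!\cdot K$ such events. Suppose that none occurs, and that $z$ is accepted.

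For each $l$, take $\sigma$ as in (C1). By (C2), $z_i=\psi_i$ on $V_l$. Fewer than $s/(4L)$ nodes of $V_l$ have a label $e_i$ that is not large. Among the other nodes, at most $K(j-1)<s/(4L)$ have $z_i\ne g(e_i)$. By (C3), every label must then be of the form $g(b)$ with $b$ large. So all $K$ labels are large, $g=g_l$ is a permutation, and $z_i=g_l(e_i)$ for all but $K(j-1)$ nodes of $V_l$.

Finally, the permutations $g_l$ coincide. Take $k\ne l$, and consider the rule that classifies a node from its edges to $(V_l\cup V_k)^c$, using the labels $z$ on that set. Since $q<1/(2L)$, by \eqref{eq:maj} the label $g_l(b)$ is the value that this rule takes with probability exceeding $1/2$ when its inputs are independent Bernoulli$(P'_{be_{i'}})$ variables. This description is symmetric in $k$ and $l$, so $g_k=g_l$. Hence $d(e,z)\le KL(j-1)$.
\end{proof}

\begin{lem}\label{lem:prior}
\begin{enumerate}[label=(\roman*),nosep]
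\item There is a grid of at most $n^C$ parameters such that every $\theta'$ has a grid point $\theta''$, within $n^{-3}$ in each coordinate, with $p_{\theta'}(A,e)\le2p_{\theta''}(A,e)$ for all $A$ and $e$. Moreover $p(A,e)\ge n^{-C}p_{\theta'}(A,e)$. The same holds for the likelihoods given $e$.
\item If $s\ge(\log n)^5$ and $M=(\log n)^2$, then whp $p(A,Z)\ge(\log n)^{-C}\,\Pi(N_M)\,p_\theta(A,Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). Let $\theta_0$ have uniform proportions and all edge probabilities equal to $1/2$. Consider the parameters $\theta''$ within $n^{-4}$, in each coordinate, of $(1-n^{-3})\theta'+n^{-3}\theta_0$. For these, each of $\pi''_a$, $P''_{ab}$ and $1-P''_{ab}$ is at least $1-n^{-3}$ times the corresponding value for $\theta'$. Hence $p_{\theta''}\ge(1-n^{-3})^{n^2}p_{\theta'}\ge p_{\theta'}/2$. This set of parameters has prior mass at least $n^{-C}$, and contains a point of a fixed grid of mesh $n^{-5}$.

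(ii). Let $\delta=1/\log n$. Changing first $P$ and then $\pi$ shows that the squared Hellinger distance between the laws of $(A,Z)$ under $\theta$ and $\theta'$ is at most $2\|\theta'-\theta\|^2$. The average of these laws over $N_\delta$ is therefore within $o(1)$ of $\PP_\theta$ in total variation. So whp $p(A,Z)\ge\frac12\Pi(N_\delta)p_\theta(A,Z)$.

It remains to see that $\Pi(N_M)\le C(M/\delta)^C\,\Pi(N_\delta)$. Up to constant factors in the radius, these sets are products of a set of vectors $\pi'$ and of Hellinger balls for the $P'_{ab}$, of radius at most 1. The substitution $q=\sin^2u$ shows that the beta mass of $\{q:H(p,q)\le r\}$ is of the order
\[
r\,(\sqrt p+r)^{2\beta_1-1}(\sqrt{1-p}+r)^{2\beta_2-1},
\]
uniformly in $p\in[0,1]$ and $r\le1$. This has the required polynomial growth in $r$. On $N_M$ we have $\pi_a'/\pi_a\to1$ uniformly. So the Dirichlet density is constant up to a factor $1+o(1)$, and the two sets of vectors $\pi'$ are comparable to homothetic ellipsoids, with ratio $M/\delta$.
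\end{proof}

\begin{lem}\label{lem:oracle}
Every classifier $\widetilde e$ satisfies $\E_\theta\bigl[\Xi\,\1\{\widetilde e\sim Z\}\bigr]\le1$. Suppose that $s\to\infty$ and that whp $n_h(Z)\le\nu_h$ for all $h$. If $\opt_n(\theta)\to1$, then $\Xi\to1$ in probability and $n\,\err(\nu)\to0$. If $n\,\err(\nu)\to\infty$, then $\opt_n(\theta)\to0$.
\end{lem}

\begin{proof}
Two distinct relabellings of a labelling $z$ without empty classes differ on at least two classes. So the balls of radius less than $\min_an_a(z)$ around them are disjoint, and
\[
\E_\theta\bigl[\Xi\,\1\{\widetilde e\sim Z\}\bigr]\le\sum_A\ \sum_{z\sim\widetilde e(A)}\ \sum_{e:\,|e-z|<\min_an_a(z)}p_\theta(A,e)\le1.
\]
Whp $\Xi\ge1$. Hence $\opt_n\to1$ implies $\Xi\to1$, and $\Xi\to\infty$ implies $\opt_n\to0$.

Let $Z^{i,b}$ be $Z$ with the label of node $i$ changed to $b$, and let $Y_i=\min\bigl(1,\sum_{b\ne Z_i}\cL(Z^{i,b})\bigr)$. Suppose that $n\pi_h/2\le n_h(Z)\le\nu_h$ for all $h$. Then $\Xi-1\ge\sum_iY_i$, and for $Z_i=a$,
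\[
\E(Y_i\mid Z)\ge\frac1{K\pi_a}\sum_{b\ne a}\sum_x\min\bigl(\pi_aF_a(x),\pi_bF_b(x)\bigr).
\]
Thus $\sum_i\E(Y_i\mid Z)\ge n\,\err(\nu)/(2K)$. Each edge variable is an argument of two of the $Y_i$. Inequality \eqref{eq:finner}, with $\exp(-2y)\le1-2y/3$ on $[0,1]$, gives
\[
\E\bigl(\exp(1-\Xi)\mid Z\bigr)\le\exp\bigl(-n\,\err(\nu)/(6K)\bigr).
\]
The remaining assertions follow.
\end{proof}

\subsection{Fixed class proportions}
In this subsection $\pi>0$ is fixed, and constants may depend on it. Call $z$ \emph{regular} if $|n_a(z)-n\pi_a|\le\sqrt n\log n$ for all $a$. Whp $Z$ is regular. Lemmas~\ref{lem:local}--\ref{lem:W} are proved conditionally on $Z=z$, uniformly in regular $z$.

For a labelling $e$, let $U=\{i:e_i\ne z_i\}$ and $m=|U|$, and let $w_i=I_{z_ie_i}$ and $w(e)=\sum_{i\in U}w_i$. By \eqref{eq:DH},
\begin{equation}\label{eq:Hw}
H^2(P_{z_ih},P_{e_ih})\le Cw_i/n\qquad\text{for all }i\text{ and }h.
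\end{equation}
Put $\eta=1/200$, $\tau=6\eta$ and $\cN=\{e:w(e)\le n^\eta\}$. Call a pair $\{i,j\}$ that meets $U$ \emph{rare} for $e$ if
\[
\min\bigl(f_{P_{z_iz_j}}(A_{ij}),\,f_{P_{e_ie_j}}(A_{ij})\bigr)\le n^{\tau-2},
\]
and let $k(e)$ be the number of rare pairs. Finally, let $\mu=n^2\min_{a,b}\min(P_{ab},1-P_{ab})$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
(i). Clearly (c) implies (b). Also (b) implies (a), because $H(P_{ab},P^\circ_{ab})\le\sqrt2/n$.

Assume (a). We first work under $(\pi,P^\circ)$, for which $\mu\ge1$. By Lemma~\ref{lem:nec}, applied along subsequences, $\liminf I_n/\log n\ge1$. By Lemma~\ref{lem:local} it suffices to show that $\sum_{e\in\cN\setminus\{z\}}\cB(e)\to0$. Fix $\delta>0$, take $C_1\ge1$ from Lemma~\ref{lem:W}, and put $u=1/(12C_1)$. By Lemma~\ref{lem:oracle}, $\Xi\to1$, so whp $\Xi\le1+u$. Lemmas~\ref{lem:cluster} and~\ref{lem:W} then show that, with probability at least $1-\delta-o(1)$,
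\[
\sum_{e\in\cN:\,k(e)=k}\cB(e)\le2(2C_1k)^k\cdot6(3u/k)^k=12\cdot2^{-k}\qquad\text{for all }k\ge1.
\]
On the same event, for every $k_0$,
\[
\sum_{e\in\cN\setminus\{z\}}\cB(e)\le2\bigl(C_1(1+k_0)\bigr)^{k_0}(\Xi-1)+12\cdot2^{-k_0}.
\]
Let $n\to\infty$, then $k_0\to\infty$ and $\delta\to0$. This proves that the posterior is strongly consistent under $(\pi,P^\circ)$.

Now let $P'$ be as in (b), and put $v=\min(P^\circ_{ab},1-P^\circ_{ab})\ge n^{-2}$. Then $H=H(P'_{ab},P^\circ_{ab})=O(1/n)$, and $|P'_{ab}-P^\circ_{ab}|\le H(2\sqrt v+H)=O(\sqrt v/n)$. So the $\chi^2$-divergence for a single pair is $O(n^{-2})$, and the likelihood ratio of $(\pi,P')$ to $(\pi,P^\circ)$ has a bounded second moment. Events that are negligible under $(\pi,P^\circ)$ are therefore negligible under $(\pi,P')$. This gives (c).

(ii). Here $\mu\to\infty$. By passing to subsequences we may assume that $\opt_n(\theta)$ has a positive limit, and then $\liminf I_n/\log n\ge1$ by Lemma~\ref{lem:nec}. Fix $\delta>0$ and $u>0$. By Lemmas~\ref{lem:cluster} and~\ref{lem:W} there is a constant $k_0$ such that, outside an event of probability $\delta+o(1)$, the inequality $\Xi\le1+u$ implies
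\[
\sum_{e\in\cN:\,k(e)=k}\cB(e)\le12\bigl(3uC_1(1/k+1/\mu)\bigr)^k<1\qquad\text{for all }k>k_0.
\]
Since $\cB(\widehat e)\ge1$, this and Lemma~\ref{lem:local} show that some $e\sim\widehat e$ belongs to $\cN$ and has $k(e)\le k_0$. By the second part of Lemma~\ref{lem:W}, whp this $e$ has $\cL(e)\ge1-\delta$.

Let $\mathcal G$ be the set of pairs $(A,z)$, with $z$ regular, for which some $e\sim\widehat e(A)$ satisfies $|e-z|\le n^\eta$ and $p_\theta(A,e)\ge(1-\delta)p_\theta(A,z)$. We have shown that $\PP_\theta(\Xi\le1+u,\,(A,Z)\notin\mathcal G)\le\delta+o(1)$. Let $\widetilde e$ be the oracle. By Lemma~\ref{lem:oracle}, $\PP_\theta(\Xi>1+u,\,\widetilde e\sim Z)\le1/u$. For given $A$, distinct $z\sim\widetilde e(A)$ with $(A,z)\in\mathcal G$ are at distance at least $cn$, and so give distinct $e$. Therefore
\[
\PP_\theta(\widehat e\sim Z)\ge(1-\delta)\,\PP_\theta\bigl(\widetilde e\sim Z,\,(A,Z)\in\mathcal G\bigr)\ge(1-\delta)\bigl(\opt_n(\theta)-1/u-\delta-o(1)\bigr).
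\]
Let $u\to\infty$ and $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $\liminf I_n/\log n>1$, then the same is true for a network of $\lfloor(1-\eps)n\rfloor$ nodes, for small $\eps$. By the last assertion of Lemma~\ref{lem:local}, the maximizer of $p_P(A\mid e)$ is strongly consistent for that network, and Theorem~\ref{thm:general} applies. The second assertion is Lemma~\ref{lem:nec}. The third follows from Step~1 in the proof of Lemma~\ref{lem:local}.
\end{proof}

\begin{lem}\label{lem:nec}
If $\limsup I_n/\log n<1$, then $\opt_n(\theta)\to0$.
\end{lem}

\begin{proof}
There are $\kappa>0$ and labels $a\ne b$ with $I_{ab}\le(1-2\kappa)\log n$. Take $\nu_h=\lceil n\pi_h+\sqrt n\log n\rceil$, and put $\Lambda(t)=-\log\sum_xF_a(x)^{1-t}F_b(x)^t$. This function is concave and nonnegative on $(0,1)$, and it is at most $(1+o(1))I_{ab}$. Let $t$ maximize it over $[\kappa,1-\kappa]$.

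Under the product measure $Q=\exp(\Lambda(t))F_a^{1-t}F_b^t$, the variable $X=\log(F_b/F_a)$ has mean $-\Lambda'(t)$. Its variance is at most $C\log n$, by \eqref{eq:DH} and the inequality $y^t\log^2y\le C(\sqrt y-1)^2$, which holds for all $y>0$ with $C$ depending on $\kappa$. By Jensen's inequality,
\begin{align*}
\sum_x\min(F_a,F_b)&\ge\exp\bigl(-\Lambda(t)-\E_Q\max(tX,-(1-t)X)\bigr)\\
&\ge\exp\bigl(-\Lambda(t)-\max(-t\Lambda'(t),(1-t)\Lambda'(t))-C\sqrt{\log n}\bigr).
\end{align*}
If $\Lambda'(t)<0$, then $t=\kappa$, and concavity and nonnegativity give $-\Lambda'(t)\le\Lambda(t)/(1-\kappa)$. The case $\Lambda'(t)>0$ is symmetric. So the last maximum is at most $\kappa\Lambda(t)/(1-\kappa)$, and
\[
n\,\err(\nu)\ge n^{1-(1-2\kappa)/(1-\kappa)-o(1)}\to\infty.
\]
Apply Lemma~\ref{lem:oracle}.
\end{proof}

\begin{lem}\label{lem:local}
If $\liminf I_n/\log n\ge1$, then the sum of $\cB(e)$ over all $e$ that have no relabelling in $\cN$ tends to zero in probability. If $\liminf I_n/\log n>1$, then also $\sum_{e\not\sim z}p_P(A\mid e)/p_P(A\mid z)\to0$ in probability.
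\end{lem}

\begin{proof}
Put $R(e,P')=p_{P'}(A\mid e)/p_P(A\mid z)$. Since $p(e)\propto\prod_a\Gamma(n_a(e)+\alpha)$ and $z$ is regular, $p(e)/p(z)\le C^m$. By Lemma~\ref{lem:prior}(i),
\[
\cB(e)\le n^CC^m\sum_{P'}R(e,P'),
\]
where the sum is over a grid of at most $n^C$ matrices. At the cost of a factor $K!$, we consider only $e$ with $m=d(e,z)$. Let $\kappa=\eta/7$, and let $\delta>0$ be a small constant, chosen below. Call $(e,P')$ \emph{distant} if $m>\delta n$ or $\max_{a,b}H^2(P_{ab},P'_{ab})>\delta I_n/n$.

\emph{Step 1: distant pairs.} We claim that these satisfy
\begin{equation}\label{eq:far}
\sum_{i<j}H^2(P_{z_iz_j},P'_{e_ie_j})\ge c\,nI_n,
\end{equation}
with $c$ depending on $\delta$. If $m\le\delta n$, this follows by keeping only the pairs outside $U$.

Let $m>\delta n$. Put $V_{ba}=\{i:e_i=b,z_i=a\}$, and let $g(a)$ maximize $|V_{ba}|$ over $b$. There are $b$ and $a\ne a'$ such that $V_{ba}$ and $V_{ba'}$ both have at least $cn$ nodes. This is clear if $g$ is not injective. If it is, then more than $\delta n$ nodes have $e_i\ne g(z_i)$, so some $V_{ba'}$ with $b\ne g(a')$ has at least $\delta n/K^2$ nodes, and we take $a=g^{-1}(b)$. For every $h$,
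\[
H^2(P_{ah},P'_{bg(h)})+H^2(P_{a'h},P'_{bg(h)})\ge\tfrac12H^2(P_{ah},P_{a'h}).
\]
Summing over the pairs between $V_{ba}\cup V_{ba'}$ and $V_{g(h)h}$, for the best $h$, gives \eqref{eq:far}.

By \eqref{eq:far}, $\E\sqrt{R(e,P')}\le\exp(-cnI_n)$. So the sum of $\sqrt{n^CC^mR(e,P')}$ over the distant pairs has expectation at most $\exp(Cn-cnI_n)$. This tends to zero as soon as $I_n\to\infty$.

\emph{Step 2: tests for single nodes.} For $a\ne b$, concavity gives $t=t_{ab}\in[\kappa,1-\kappa]$ with $n\sum_h\pi_hD_t(P_{ah},P_{bh})\ge(1-\kappa)I_{ab}$. For $p=P_{ah}$ and $q=P_{bh}$, let $\ell=\ell_{abh}$ be $\log(f_q/f_p)$ truncated to $[-\Delta,\Delta]$, with value 0 where both densities vanish. Here $\Delta\ge2$ is such that $4\exp(-\kappa\Delta)\le\kappa^2$.

Where $f_q<\exp(-\Delta)f_p$, we have $f_p\le4(\sqrt{f_p}-\sqrt{f_q})^2$. So truncation increases $\E_p\exp(t\ell)$ by at most $\kappa^2H^2(p,q)\le\kappa D_t(p,q)$. The same argument applies under $q$, and hence
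\begin{equation}\label{eq:trunc}
\max\bigl(\E_p\exp(t\ell),\ \E_q\exp(-(1-t)\ell)\bigr)\le1-(1-\kappa)D_t(p,q),\qquad \E_q\ell^2\le CH^2(p,q).
\end{equation}
The last bound holds because $\min(\Delta,|\log y|)\le C|\sqrt y-1|$.

For $b\ne z_i$, put $T_{ib}=\sum_{j\ne i}\ell_{z_ibz_j}(A_{ij})$. By \eqref{eq:trunc} and regularity of $z$,
\begin{equation}\label{eq:type1}
\PP(T_{ib}\ge0)\le\exp\bigl(-(1-3\kappa)I_{z_ib}\bigr).
\end{equation}
Thus $\sum_{i,b}I_{z_ib}\1\{T_{ib}\ge0\}$ has expectation at most $n^{3\kappa+o(1)}$. The event $G$ that this sum is at most $n^{4\kappa}$ holds whp.

\emph{Step 3: the tests under the alternative.} We claim that if $(e,P')$ is not distant and $U'\subset U$, then
\begin{equation}\label{eq:type2}
\PP_{P'}\bigl(T_{ie_i}<0\text{ for all }i\in U'\bigm|e\bigr)\le\exp\Bigl(-(1-3\kappa)\sum_{i\in U'}w_i+\kappa w(e)\Bigr).
\end{equation}
Let $u_{ij}=\exp\bigl(-(1-t_{z_ie_i})\ell_{z_ie_iz_j}\bigr)-1$ if $i\in U'$, and $u_{ij}=0$ otherwise. These are bounded functions on $\{0,1\}$. By Markov's inequality, the left side of \eqref{eq:type2} is at most
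\[
\prod_{i<j}\E_{r}(1+u_{ij})(1+u_{ji}),\qquad r=P'_{e_ie_j}.
\]
Let $i\in U'$ and $q=P_{e_iz_j}$, and write $\|\cdot\|_q$ for the norm in $L^2(f_q)$. By \eqref{eq:Hw}, \eqref{eq:trunc} and $I_n\le w_i$,
\[
\|u_{ij}\|_q^2\le Cw_i/n,\qquad H^2(q,r)\le C(w_j+\delta w_i)/n,
\]
where $w_j=0$ for $j\notin U$. Any function $u$ satisfies
\[
\|u\|_r\le\|u\|_q+\|u\|_\infty H(q,r),\qquad|\E_ru-\E_qu|\le H(q,r)\bigl(\|u\|_q+\|u\|_r\bigr).
\]
It follows that
\[
\E_ru_{ij}+|\E_ru_{ij}u_{ji}|\le\E_qu_{ij}+\frac Cn\Bigl(\sqrt\delta\,w_i+(w_i+w_j)\1\{j\in U\}\Bigr),
\]
with $C$ independent of $\delta$. By \eqref{eq:trunc}, $\sum_{j\ne i}\E_qu_{ij}\le-(1-3\kappa)w_i$. Since $m\le\delta n$, the error terms add up to at most $C\sqrt\delta\,w(e)$. This proves \eqref{eq:type2} for small $\delta$.

\emph{Step 4: summation.} Let $w(e)>n^\eta=n^{7\kappa}$. On $G$, the nodes $i\in U$ with $T_{ie_i}<0$ have total weight at least $(1-\kappa)w(e)$. If $(e,P')$ is not distant, then \eqref{eq:type2} and a union bound over $U'$ give
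\[
\E\,\1_GR(e,P')\le\PP_{P'}(G\mid e)\le2^m\exp\bigl(-(1-5\kappa)w(e)\bigr).
\]
Multiply by $n^CC^m$ and sum over these pairs $(e,P')$. The result is at most
\[
n^C\exp(-\kappa n^{7\kappa})\bigl(1+C\exp(-(1-6\kappa)I_n)\bigr)^n\le n^C\exp\bigl(-\kappa n^{7\kappa}+n^{6\kappa+o(1)}\bigr)\to0.
\]
This proves the first assertion.

For the second, take $\kappa$ so small that $n\exp(-(1-4\kappa)I_n)\to0$, and let $P'$ range over the $K!$ relabellings of $P$. Step 1 handles the distant pairs. By \eqref{eq:type1}, whp all $T_{ib}$ are negative. On this event the other pairs with $e\ne z$ contribute, by \eqref{eq:type2} with $U'=U$, an expectation of at most $K!\bigl[(1+K\exp(-(1-4\kappa)I_n))^n-1\bigr]\to0$.
\end{proof}

\begin{lem}\label{lem:cluster}
Let $P=P^\circ$ and $\liminf I_n/\log n\ge1$, and fix $u>0$. Then whp $k(e)\le2n^{\tau+\eta}$ for all $e\in\cN$, and whp the inequality $\Xi\le1+u$ implies
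\[
\sum_{e\in\cN:\,k(e)=k}\cL(e)\le6(3u/k)^k\qquad\text{for all }k\ge u.
\]
\end{lem}

\begin{proof}
Let $e\in\cN$. Then $m\le n^\eta$. By \eqref{eq:Hw}, the four numbers
\begin{equation}\label{eq:four}
P_{z_iz_j},\quad P_{e_iz_j},\quad P_{z_ie_j},\quad P_{e_ie_j}
\end{equation}
are within $H$-distance $Cn^{(\eta-1)/2}$ of each other. Call $\{i,j\}$ a \emph{link} if $f_{P_{z_iz_j}}(A_{ij})<n^{\tau-1}$. For a rare pair, all four probabilities of the observed value are at most $Cn^{\eta-1}$, so rare pairs are links. Whp every node is in at most $2n^\tau$ links, which gives the first assertion.

Split $U$ into its connected components $\gamma$ in the graph of links. Let $e^\gamma\in\cN$ be equal to $e$ on $\gamma$ and to $z$ elsewhere. Since rare pairs are links, $k(e)\le\sum_\gamma k(e^\gamma)$. The ratio of $\cL(e)$ to $\prod_\gamma\cL(e^\gamma)$ is the product, over the pairs $i,j$ in different components, of
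\[
\frac{f_{P_{e_ie_j}}f_{P_{z_iz_j}}}{f_{P_{e_iz_j}}f_{P_{z_ie_j}}}(A_{ij})=1+O\bigl(n^{(\eta-\tau)/2}\bigr).
\]
The estimate holds because such pairs are not links. There are at most $n^{2\eta}$ of them and $\tau=6\eta$, so the ratio is $1+o(1)$. Let $\mathcal C$ be the set of $e\in\cN\setminus\{z\}$ for which $U$ is connected. For $x\ge1$ we obtain
\begin{equation}\label{eq:polymer}
\sum_{e\in\cN}\cL(e)x^{k(e)}\le2\exp\Bigl(\sum_{e\in\mathcal C}\cL(e)x^{k(e)}\Bigr).
\end{equation}

We next show that the terms with $k(e)\ge2$ on the right are negligible. Put $y=n^{2/5}$. For a fixed $e\in\cN$ and a tree on $U$, the expectation of $\sqrt{\cL(e)}\,y^{k(e)}\1\{\text{all pairs of the tree are links}\}$ is at most $C^m$ times a product over the pairs that meet $U$. A value of $A_{ij}$ that makes the pair rare contributes at most
\[
y\sqrt{n^{\tau-2}\cdot Cn^{\eta-1}}\le1/n
\]
to its factor. So the factor of a pair in the tree is at most $Cn^{\tau-1}$, and the factor of any other pair is at most $1-\frac12H^2(P_{z_iz_j},P_{e_ie_j})+2/n$. By \eqref{eq:DH}, for each $i\in U$ the product over $j\notin U$ is at most $C\exp(-(\frac12-o(1))I_n)\le n^{-1/2+o(1)}$. There are $m^{m-2}$ trees on $m$ nodes. Hence
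\[
\E\sum_{e\in\mathcal C}\sqrt{\cL(e)}\,y^{k(e)}\le\sum_{m\ge1}\frac{(Cn)^m}{m!}\,m^{m-2}\,n^{(\tau-1)(m-1)}\,n^{(-1/2+o(1))m}\le n^{1/2+o(1)}.
\]
For $k\ge2$ we have $n^{k/20}\le n^{-7/10}y^k$. So the sum of $\sqrt{\cL(e)n^{k(e)/10}}$ over the $e\in\mathcal C$ with $k(e)\ge2$ tends to zero in probability, and so does the sum without the square roots.

The terms with $k(e)\le1$ in the exponent of \eqref{eq:polymer} add up to at most $x(\Xi-1)$. Thus whp
\[
\sum_{e\in\cN}\cL(e)x^{k(e)}\le6\exp\bigl(x(\Xi-1)\bigr)\qquad\text{for all }1\le x\le n^{1/10}.
\]
For $u\le k\le2n^{\tau+\eta}$, take $x=k/u$. For larger $k$ the sum in the lemma is empty.
\end{proof}

\begin{lem}\label{lem:W}
Let $P=P^\circ$ and $\liminf I_n/\log n\ge1$, and put $W(e)=\cB(e)/\cL(e)$. For every $\delta>0$ there is a constant $C_1$ such that, with probability at least $1-\delta-o(1)$,
\[
W(e)\le2\bigl(C_1(1+k(e)/\mu)\bigr)^{k(e)}\qquad\text{for all }e\in\cN.
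\]
If $\mu\to\infty$ and $k_0$ is fixed, then $W(e)\to1$ in probability, uniformly over $e\in\cN$ with $k(e)\le k_0$.
\end{lem}

\begin{proof}
By \eqref{eq:mod}, $W(e)$ is the product of a factor for the labels and a factor for each block $\{a,b\}$. In the first, each of at most $2m$ increments or decrements of a class size contributes $1+O(n^{-1/2}\log n)$, after cancelling equal powers of $n$. So this factor is $1+o(1)$.

Fix a block and put $p=P_{ab}$. By interchanging edges and non-edges we may assume that $p\le1/2$. The factor of the block is $\exp(F(e)-F(z))$, where, with $O=O_{ab}(e)$ and $N=n_{ab}(e)$,
\[
F(e)=\log B(O+\beta_1,N-O+\beta_2)-O\log p-(N-O)\log(1-p).
\]
Note that $n_{ab}(z)$ is of order $n^2$, and that $n_{ab}(e)/n_{ab}(z)=1+O(n^{\eta-1})$.

\emph{Case 1: $p>n^{\tau-2}$.} Let $\xi(e)=(O-Np)/\sqrt{Np(1-p)}$. If $|\xi(e)|\le2\log n$, then Stirling's formula and a Taylor expansion give
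\[
F(e)=\tfrac12\xi(e)^2-\tfrac12\log N+o(1),
\]
up to an additive term that does not depend on $e$. Whp $|\xi(z)|\le\log n$.

On passing from $z$ to $e$, the quantity $O-Np$ changes by at most $2m$ sums of the form $\pm\sum_{j\ne i:\,z_j=h}(A_{ij}-p)$, and by at most $Cm^2$ bounded terms from pairs inside $U$. In each of these sums $i\in U$, and $\{a,b\}$ equals $\{z_i,h\}$ or $\{e_i,h\}$. So \eqref{eq:Hw} gives
\[
nP_{z_ih}\le C(np+n^\eta),\qquad n|P_{z_ih}-p|\le C\bigl(n^{\eta/2}\sqrt{np}+n^\eta\bigr).
\]
By Bernstein's inequality, whp $|\sum_{j\ne i:\,z_j=h}(A_{ij}-P_{z_ih})|\le(\sqrt{nP_{z_ih}}+1)\log^2n$ for all $i$ and $h$. The total change is then at most $Cn^{2\eta}(\sqrt{np}+1)$, and
\[
|\xi(e)-\xi(z)|\le Cn^{2\eta}\bigl(n^{-1/2}+n^{-\tau/2}\bigr)\le Cn^{-\eta}.
\]
So whp the factor of the block is $1+o(1)$, uniformly over $\cN$.

\emph{Case 2: $p\le n^{\tau-2}$.} Now write $O=O_{ab}(z)$, $N=n_{ab}(z)$ and $x=O_{ab}(e)-O$. Every edge that enters or leaves the block is a rare pair. So, over all blocks of this kind, the positive parts of $x$ add up to at most $k(e)$, and so do the negative parts. Whp $O+|x|\le n^{1/10}$ for all $e\in\cN$, by Lemma~\ref{lem:cluster}. The factor of the block is then
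\begin{equation}\label{eq:thin}
(1+o(1))\,\frac{\Gamma(O+x+\beta_1)}{\Gamma(O+\beta_1)\,(Np)^x}.
\end{equation}
We have $Np\ge c\mu\ge c$. By the inequalities of Markov and Chebyshev there is a constant $C$ such that, with probability at least $1-\delta$, all these blocks satisfy $O\le CNp$ and $Np\le C(O+1)$. For $x\ge0$, the fraction in \eqref{eq:thin} is then at most
\[
\Bigl(\frac{O+\beta_1+x}{Np}\Bigr)^x\le\bigl(C(1+k(e)/\mu)\bigr)^x.
\]
For $x<0$ we have $|x|\le O$ and $\prod_{l=1}^{|x|}(O+\beta_1-l)\ge(cO)^{|x|}$, so the fraction is at most $C^{|x|}$. Multiplying over the blocks gives the first assertion. If $\mu\to\infty$, then $Np\to\infty$ and $O/(Np)\to1$ in probability. So \eqref{eq:thin} tends to 1, uniformly in $|x|\le k_0$.
\end{proof}

\subsection{The limit of adaptation}

\begin{proof}[Proof of Theorem~\ref{thm:imp}]
For $0<x\le1/2$, let $p>2/n$ solve $(n/2)^2\,p\exp(-np/2)=x$. Then $np/2=\log n+\log\log n+O(1)$. We consider two models, both with $P_{11}=p$ and $P_{22}=\eps_nn^{-2}$. In model ${\rm I}(x)$ we take $P_{12}=\eps_nn^{-2}$, and in model ${\rm II}(x)$ we take $P_{12}=n^{-2}$.

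Given a regular labelling, the subgraph on class 1 has in expectation $o(1)$ isolated nodes and $x+o(1)$ nodes of degree one. In model ${\rm I}(x)$, class 2 is therefore whp the set of isolated nodes, and $\opt_n\to1$. In model ${\rm II}(x)$, class 2 is the set of nodes of degree at most one with probability at least $1-x-o(1)$, so that $\opt_n\ge1-x-o(1)$.

If $\widetilde e$ is not strongly consistent in model ${\rm I}(x)$ for some $x$, then we are done. Assume therefore that it is strongly consistent in all these models, and fix $x$. Let $E$ be the set of pairs $(A,z)$ such that $z$ is regular, there is no edge inside class 2, there is exactly one edge between the classes, and every node of class 1 has at least two neighbours in class 1. The number of edges between the classes is asymptotically Poisson with mean $1/4$ in model ${\rm II}(x)$, so
\[
\PP_{\rm II}(E)\ge\tfrac14\exp(-\tfrac14)(1-x)-o(1)\ge\tfrac1{11}.
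\]
On $E$, the graph determines $z$, since class 1 consists of the nodes of degree at least two. Let $z'$ be obtained from $z$ by moving the only non-isolated node of class 2 to class 1. Then $z'\not\sim z$, and uniformly on $E$ the joint densities in the two models satisfy
\[
\frac{p_{\rm I}(A,z')}{p_{\rm II}(A,z)}\ge(1-o(1))\,\frac{p(1-p)^{n_1(z)-1}}{n^{-2}}=4x-o(1).
\]
Summing over the pairs $(A,z)\in E$ with $\widetilde e(A)\sim z$ gives
\[
\PP_{\rm I}(\widetilde e\not\sim Z)\ge3x\,\PP_{\rm II}\bigl((A,Z)\in E,\ \widetilde e\sim Z\bigr).
\]
The left side tends to zero. Hence, for every fixed $x$ and all large $n$, model ${\rm II}(x)$ has $\PP(\widetilde e\not\sim Z)\ge1/12$ and $\opt_n\ge1-2x$. If $x_n\to0$ slowly enough, then both inequalities hold in model ${\rm II}(x_n)$ for all large $n$. This is the required sequence.
\end{proof}

\end{document}
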